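\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\dt{\partial_t}
\def\iO{\int_\Omega}
\def\calN{\mathcal N}
\def\calB{\mathcal B}
\def\av#1{\langle #1\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{Vanishing viscosity and hysteresis\\ for the viscous Cahn--Hilliard equation\\ without interfacial energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vanishing viscosity limit of the viscous Cahn--Hilliard equation without interfacial energy is studied for data outside the spinodal interval. For the piecewise linear model in one dimension with one interface, the whole family is shown to converge, globally in time, to the unique solution of a Stefan problem with hysteresis. For smooth nonlinearities in any dimension, and data that allow phase changes in one direction, strong compactness is proved and every limit is shown to avoid the unstable phase and to obey a relay law.
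\end{abstract}

\section{Introduction}

If the interfacial energy is neglected, the viscous Cahn--Hilliard system takes the form
\begin{equation}\label{eq}
\dt y-\Delta w=0\quad\hbox{and}\quad w=\tau\,\dt y+f(y)\quad\hbox{in }\Omega\times(0,T).
\end{equation}
Here $y$ is the order parameter, $w$ is the chemical potential, $\tau>0$ is the viscosity, and $f$ is the derivative of a double-well potential. The two standard examples are
\begin{equation}\label{examples}
f_{cub}(r)=r^3-r\qquad\hbox{and}\qquad
f_{lin}(r)=\begin{cases} r+1&\hbox{if } r\le-\rho,\\ (1-1/\rho)\,r&\hbox{if }|r|\le\rho,\\ r-1&\hbox{if } r\ge\rho,\end{cases}
\end{equation}
with $0<\rho<1$. Each has a local maximum value $B$ and a local minimum value $A$, and decreases on the \emph{spinodal} interval between the two extremum points. For $\tau=0$ one finds the forward-backward equation $\dt y=\Delta f(y)$, which can have infinitely many weak solutions \cite{Ho}. The question is which of them the viscosity selects.

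Well-posedness of \eqref{eq}, invariant intervals and a family of entropies go back to Novick-Cohen and Pego \cite{NP}. Plotnikov \cite{Pl} described the limit points as $\tau\to0$ by Young measures that may mix the three monotone branches of $f$; see \cite{PS} for a kinetic approach. Evans and Portilheiro \cite{EP} \emph{assumed} that only the two stable branches are present and that a smooth interface separates them. They deduced a Stefan problem with hysteresis: the interface advances only where $w=B$, recedes only where $w=A$, and is pinned otherwise. For this limit problem we refer to \cite{MTT,Vi,HJ}. The entropy conditions do not give uniqueness when the unstable phase is present \cite{Te}.

The difficulty in justifying this picture is that a moving interface forces $y$ through the spinodal interval, where perturbations grow at a rate of order $1/\tau$. Numerical evidence is given in \cite{LM}, and traveling waves for $f_{lin}$ are constructed in \cite{GHJ}. The closest rigorous results are due to Helmers and Herrmann \cite{HH1,HH2}. They obtain the hysteretic limit for a different regularization, a one-dimensional lattice, with piecewise linear $f$ and a single interface. The regularization by interfacial energy leads instead, for well-prepared data, to the convex envelope of the potential \cite{BBMN}. For \eqref{eq} itself, as far as we know, neither convergence to the hysteretic problem nor the absence of the unstable phase in the limit has been proved in the presence of moving interfaces.

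This paper contains two results of this kind. Theorem~\ref{main1} settles the single-interface problem for $f_{lin}$ in one dimension. The interface may advance, stop and recede, and no solution of the limit problem is assumed to exist. Theorem~\ref{main2} covers $f_{cub}$ in every dimension, with arbitrary measurable initial phases, when phase changes can occur in one direction only. There we identify the structure of all limit points, but we do not prove their uniqueness.

Our preliminary reduction of \eqref{eq} follows the way in which Colli, Gilardi and Sprekels \cite[Sect.~5]{CGS} solve the adjoint system of a viscous Cahn--Hilliard control problem. One of the two unknowns is regarded as the solution of an elliptic problem and eliminated. This leaves a single equation governed by $\calN+\tau I$, where $\calN$ inverts the Neumann Laplacian. For \eqref{eq} the reduced equation is the one used in \cite{NP}, and it supplies the compactness we need. Our main step is to study the \emph{overheating} $(w-B)^+$ alone. Its time integrals, in the spirit of the Baiocchi--Duvaut transformation \cite{Du}, are essentially subharmonic. In one dimension they are convex, and this produces the interface. In any dimension, with power weights in time, they are very flat at almost every point that is never overheated, and too flat to push $y$ into the spinodal interval. Our stability estimate adapts Hilpert's inequality \cite{Hi}.

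The results are stated in the next section. Section~\ref{LIMIT} collects the properties of general limit points, and Section~\ref{SMOOTH} proves Theorem~\ref{main2}. Theorem~\ref{main1} is prepared in Section~\ref{LOCAL} and proved in Section~\ref{GLOBAL}.

\section{Statement of the problem and results}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded smooth domain, and let $T>0$. We write $Q:=\Omega\times(0,T)$, $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $v^\Omega$ is the mean value of $v$. We always suppose that, for some $r_-<r_+$,
\begin{gather}
f:\R\to\R\hbox{ is locally Lipschitz continuous and } f(r)\to\pm\infty\hbox{ as }r\to\pm\infty,\label{f1}\\
f\hbox{ strictly decreases on }[r_-,r_+]\hbox{ and strictly increases on both sides of it.}\label{f2}
\end{gather}
We set $B:=f(r_-)$ and $A:=f(r_+)$. The intervals $(-\infty,r_-)$ and $(r_+,+\infty)$ are called the \emph{lower} and the \emph{upper branch}, and $s_-$, $s_+$ are the inverses of $f$ on their closures. For $y_0\in L^\infty(\Omega)$, we denote by $(y_\tau,w_\tau)$ the solution to \eqref{eq} with
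\begin{equation}\label{ibc}
\partial_nw_\tau=0\quad\hbox{on }\partial\Omega\times(0,T)\qquad\hbox{and}\qquad y_\tau(0)=y_0
\end{equation}
(see Lemma~\ref{wp}). The convergence we shall obtain is
\begin{equation}\label{conv}
y_\tau\to y\hbox{ in }L^q(Q)\cap C^0([0,T];V^*),\qquad w_\tau\to w\hbox{ in }L^q(Q)\hbox{ and weakly in }L^2(0,T;V)
\end{equation}
for every $q<\infty$, and the limit will satisfy
\begin{equation}\label{weak}
{}_{V^*}\langle\dt y,v\rangle_V+\iO\nabla w\cdot\nabla v=0\quad\hbox{for every $v\in V$, a.e. in }(0,T).
\end{equation}

We first take $\Omega=(0,1)$ and $f=f_{lin}$, so that $r_\pm=\pm\rho$ and $B=-A=1-\rho$. The data are
\begin{gather}
y_0(x)=w_0(x)+\operatorname{sign}(\xi_0-x),\quad \xi_0\in(0,1),\quad w_0\in W^{1,\infty}(0,1),\quad w_0'\in BV(0,1),\label{d1}\\
w_0>A\ \hbox{ in }[0,\xi_0)\qquad\hbox{and}\qquad w_0<B\ \hbox{ in }(\xi_0,1].\label{d2}
\end{gather}
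Condition \eqref{d2} just says that $y_0$ lies in the upper branch to the left of $\xi_0$ and in the lower branch to its right.

\begin{definition}\label{defsol}
A \emph{hysteretic solution} is a pair $(w,\xi)$, with $w\in C^0(\overline Q)\cap L^2(0,T;V)$ and $\xi:[0,T]\to[0,1]$ Lipschitz continuous, such that the following holds. If $\chi$ is the characteristic function of $\{x<\xi(t)\}$, then $y:=w-1+2\chi$ satisfies \eqref{weak} and $y(0)=y_0$, and
\begin{gather}
w(x,t)>A\ \hbox{ if }x<\xi(t),\qquad w(x,t)<B\ \hbox{ if }x>\xi(t),\label{strict}\\
w(\xi(t),t)=B\ \hbox{ a.e. in }\{\xi'>0\},\qquad w(\xi(t),t)=A\ \hbox{ a.e. in }\{\xi'<0\}.\label{rule}
\end{gather}
\end{definition}

Equation \eqref{weak} contains the heat equation in each phase and the Stefan condition $2\xi'=w_x(\xi+,t)-w_x(\xi-,t)$.

\begin{theorem}\label{main1}
Let $\Omega=(0,1)$ and $f=f_{lin}$, and assume \eqref{d1}--\eqref{d2}. For every $T>0$ there is exactly one hysteretic solution, and \eqref{conv} holds for the whole family as $\tau\searrow0$.
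\end{theorem}

For the second result, $d$ is arbitrary and we assume, besides \eqref{f1}--\eqref{f2},
\begin{gather}
f\in C^2(\R),\qquad f'(r)\ne0\ \hbox{ for }r\ne r_\pm,\qquad f''(r_\pm)\ne0,\label{f3}\\
y_0\in L^\infty(\Omega),\qquad y_0\notin[r_-,r_+]\quad\hbox{and}\quad f(y_0)\ge A\quad\hbox{a.e. in }\Omega.\label{d3}
\end{gather}

\begin{theorem}\label{main2}
Assume \eqref{f3}--\eqref{d3}. Every sequence $\tau\searrow0$ has a subsequence along which \eqref{conv} holds, and the limit satisfies $w=f(y)$, \eqref{weak} and $y(0)=y_0$. Moreover, set $\sigma(x):=0$ if $y_0(x)>r_+$, and
\[
\sigma(x):=\sup\{t\in[0,T]:\ w(x,\cdot)\le B\hbox{ a.e. in }(0,t)\}\quad\hbox{if }y_0(x)<r_-.
\]
Then, for a.a. $(x,t)\in Q$,
\begin{equation}\label{relay}
y(x,t)<r_-\ \hbox{ if }t<\sigma(x)\qquad\hbox{and}\qquad y(x,t)>r_+\ \hbox{ if }t>\sigma(x).
\end{equation}
\end{theorem}

\begin{remark}
Thus, no oscillations, no mixtures and no spinodal values survive in the limit, and a point changes phase exactly when it is first overheated. For $f_{cub}$, condition \eqref{d3} reads $|y_0|>1/\sqrt3$ and $y_0\ge-2/\sqrt3$. The case $f(y_0)\le B$ is symmetric. For smooth $f$, we leave open both the uniqueness of the limit and the case of data for which $f(y_0)$ takes values above $B$ as well as below $A$.
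\end{remark}

We close with some conventions. For $v\in V^*$ with zero mean value, $\calN v\in V$ is the solution with zero mean value of the Neumann problem for $-\Delta$ with datum $v$. The change $(y,w,f(r))\mapsto(-y,-w,-f(-r))$ preserves \eqref{eq} and \eqref{f1}--\eqref{f2} and exchanges the branches. A statement obtained in this way is called the \emph{mirror version} of the original one. The letters $c$ and $C$ denote positive constants whose values may vary.

\section{The reduced equation and its limit points}\label{LIMIT}

The facts in this section are essentially contained in \cite{NP,Pl}, except for the variable levels in Lemma~\ref{entropy}. We give the short proofs.

\begin{lemma}\label{wp}
Let $[m_-,m_+]$ contain the values of $y_0$, and let $f(m_-)\le f\le f(m_+)$ on this interval. Then \eqref{eq}, \eqref{ibc} has a unique solution with $y_\tau\in C^1([0,T];L^\infty(\Omega))$ and $w_\tau\in C^0([0,T];H^2(\Omega))$. It satisfies
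\begin{equation}\label{bounds}
m_-\le y_\tau\le m_+,\qquad f(m_-)\le w_\tau\le f(m_+),\qquad \int_Q\bigl(|\nabla w_\tau|^2+\tau|\dt y_\tau|^2\bigr)\le C,
\end{equation}
with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
The first equation says that $\dt y$ has zero mean value and that $w=w^\Omega-\calN\dt y$. Testing the second one by functions with zero mean value, and then by $1$, we find the equivalent problem
\[
\calB_\tau\dt y+f(y)-f(y)^\Omega=0,\qquad w=f(y)^\Omega-\calN\dt y,\qquad\hbox{where }\calB_\tau:=\calN+\tau I.
\]
Let $J_\tau:=(I-\tau\Delta)^{-1}$, with the Neumann condition. Since $\calB_\tau^{-1}=\tau^{-1}(I-J_\tau)$ on functions with zero mean value, the problem becomes $\tau\dt y=J_\tau f(y)-f(y)$, $w=J_\tau f(y)$. The operator $J_\tau$ preserves order and constants, so this is an ordinary differential equation in $L^\infty(\Omega)$ with locally Lipschitz right-hand side.

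Replace $f$ by its composition with the projection onto $[m_-,m_+]$. The solution is then global and $f(m_-)\le w\le f(m_+)$. Hence $\dt y\le0$ where $y\ge m_+$, and $\dt y\ge0$ where $y\le m_-$, so that $y$ stays in $[m_-,m_+]$. Testing the reduced equation by $\dt y$ gives the last bound.
\end{proof}

Such an interval always exists. Under \eqref{d3} we can take $m_-=s_-(A)$.

Fix a sequence $\tau\searrow0$. Along a subsequence, $y_\tau$ generates a Young measure $\nu=\nu_{x,t}$ carried by $[m_-,m_+]$. We write $\av\varphi:=\int\varphi\,d\nu$, and we set $y:=\av r$ and $w:=\av f$. By \eqref{bounds}, $\calN\dt y_\tau$ is bounded in $L^2(0,T;V)$ and $w_\tau-f(y_\tau)\to0$ in $L^2(Q)$. Hence
\begin{equation}\label{weakconv}
y_\tau\to y\hbox{ in }C^0([0,T];V^*)\quad\hbox{and}\quad h(w_\tau)\to\av{h(f)}\hbox{ weakly in }L^2(0,T;V)
\end{equation}
for every Lipschitz function $h$. In particular, \eqref{weak} holds, $y(0)=y_0$, and $y$ is weakly continuous with values in $H$. If $\nu$ is a Dirac mass a.e. in $Q$, then \eqref{conv} follows. We introduce the overheating and the undercooling,
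\[
p:=\av{(f-B)^+}\quad\hbox{and}\quad\widehat p:=\av{(A-f)^+},
\]
which belong to $L^2(0,T;V)\cap L^\infty(Q)$.

\begin{lemma}\label{dirac}
Almost everywhere in $Q$, the following holds. If $\nu$ is carried by one branch, it is a Dirac mass. If $p>0$, it is a Dirac mass and $y>s_+(B)$.
\end{lemma}

\begin{proof}
By \eqref{weakconv}, $\av{r\,h(f)}=y\av{h(f)}$, that is,
\[
\iint(r-r')\bigl(h(f(r))-h(f(r'))\bigr)\,d\nu(r)\,d\nu(r')=0.
\]
The choice $h(k)=k$ gives the first assertion. For $h(k)=(k-B)^+$, the function $h\circ f$ is nondecreasing on $\R$, so it is $\nu$-a.e. constant. This gives the second one.
\end{proof}

We call $s\in(0,T]$ a \emph{regular time} if there are probability measures $\nu_{x,s}$ such that $h^{-1}\int_{s-h}^s\av\varphi\,dt\to\int\varphi\,d\nu_{\cdot,s}$ in $L^1(\Omega)$ as $h\searrow0$, for every continuous $\varphi$. Almost every time is regular. We also regard $s=0$ as regular, $\nu_{x,0}$ being the Dirac mass at $y_0(x)$. The entropies are the following functions, which are continuous in $(k,r)$:
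\[
G_k(r):=|\{r'<r:\ f(r')>k\}|.
\]

\begin{lemma}\label{entropy}
Let $s<t$ be regular times. For every $k\in\R$ and every nonnegative $\zeta\in V$,
\begin{equation}\label{ent}
\iO\zeta\av{G_k}(t)\le\iO\zeta\av{G_k}(s)-\int_s^t\!\!\iO\nabla\av{(f-k)^+}\cdot\nabla\zeta.
\end{equation}
If $\Omega=(0,1)$ and $f=f_{lin}$, extend everything to $x\in\R$ by even reflections. Then, for every $k\in C^2(\R^2)$ with $\dt k\ge(k_{xx})^+$ and every nonnegative $\zeta\in C^2_c(\R)$,
\begin{equation}\label{entvar}
\int_\R\zeta\av{G_k}(t)\le\int_\R\zeta\av{G_k}(s)+\int_s^t\!\!\int_\R\av{(f-k)^+}\,\zeta''.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in C^1(\R)$ be nondecreasing, with $0\le g\le1$ and $g=0$ on $(-\infty,0]$. Put $\widehat g(z):=\int_0^zg$ and $\mathcal G(r,k):=\int_{-\infty}^rg(f(r')-k)\,dr'$. Since $\dt y_\tau$ has the sign of $w_\tau-f(y_\tau)$,
\begin{align*}
\dt\mathcal G(y_\tau,k)&\le g(w_\tau-k)\Delta w_\tau+\partial_k\mathcal G(y_\tau,k)\,\dt k\\
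&\le\Delta\widehat g(w_\tau-k)+g(w_\tau-k)\Delta k+\partial_k\mathcal G(y_\tau,k)\,\dt k.
\end{align*}
For constant $k$ the last two terms vanish. For $f_{lin}$ we have $f'\le1$, whence
\[
-\partial_k\mathcal G(r,k)=\int_{-\infty}^rg'(f-k)\ge g(f(r)-k).
\]
Thus the weak limit of those two terms is at most $\av{g(f-k)}(k_{xx}-\dt k)\le0$. We test by $\zeta$ times a cut-off function in time and let $\tau\searrow0$. Then we let $g$ increase to the characteristic function of $(0,+\infty)$, and the cut-off tend to that of $(s,t)$.
\end{proof}

\section{Smooth nonlinearities}\label{SMOOTH}

Here we assume \eqref{f3}--\eqref{d3}. The set $\{k<f\le B\}$ has measure at most $C\sqrt{B-k}$ for $A<k<B$, while $r_--s_-(k)\ge c\sqrt{B-k}$. Moreover, $G_B(r)=(r-s_+(B))^+\le C(f(r)-B)^+$ on $[m_-,m_+]$. Therefore, setting
\[
\theta:=\nu([r_-,+\infty))\quad\hbox{and}\quad\theta_k:=\nu((s_-(k),+\infty)),
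\]
we have $\av{G_B}\le Cp$ and
\begin{equation}\label{sqrt}
c\sqrt{B-k}\;\theta\le\av{G_k}\le C\sqrt{B-k}\;\theta_{k_0}+Cp\qquad\hbox{for }A<k_0\le k<B,
\end{equation}
with constants independent of $k$ and $k_0$. We fix $t_*\in(0,T)$ and define
\[
\Phi_j(x):=\int_0^{t_*}t^jp(x,t)\,dt\quad(j=0,1,2),\qquad Z:=\{x\in\Omega:\ \Phi_0(x)=0\}.
\]

\begin{lemma}\label{flat}
If $x_0\in\Omega$ is a density point of $Z$, then $\operatorname{ess\,sup}_{B_R(x_0)}\Phi_2=O(R^6)$ as $R\searrow0$.
\end{lemma}

\begin{proof}
By \eqref{ent}, $\dt\av{G_B}\le\Delta p$. We multiply by $t^j$ and integrate in time. The contribution at $t_*$ has a favorable sign, and we obtain, in the sense of distributions,
\[
\Delta\Phi_0\ge-C\quad\hbox{and}\quad\Delta\Phi_j\ge-C\Phi_{j-1}\quad\hbox{for }j=1,2.
\]
Let $a_j(R):=\operatorname{ess\,sup}_{B_R(x_0)}\Phi_j$ and $a_{-1}:=1$. Each $\Phi_j$ is bounded, nonnegative and zero on $Z$. The mean value inequality, applied after adding a quadratic function to $\Phi_j$, gives
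\[
a_j(R)\le\frac{2^d}{|B_{2R}|}\int_{B_{2R}(x_0)}\Phi_j+CR^2a_{j-1}(2R)
\le2^d\,\frac{|B_{2R}(x_0)\setminus Z|}{|B_{2R}|}\,a_j(2R)+CR^2a_{j-1}(2R).
\]
The coefficient of $a_j(2R)$ is less than $2^{-7}$ for small $R$. Iterating over dyadic radii, we get $a_j(R)=O(R^{2j+2})$ successively for $j=0,1,2$.
\end{proof}

\begin{lemma}\label{lower}
We have $\theta=0$ a.e. in $(Z\cap\{y_0<r_-\})\times(0,t_*)$.
\end{lemma}

\begin{proof}
Fix $A<k_1<k_0<B$, a number $a\in(0,t_*/2)$ and an interval $I\subset(2a,t_*)$. Let $x_0$ be a density point of $Z$, and let $\zeta_R$ be a standard mollifier centered at $x_0$ and supported in $B_R(x_0)$. We use \eqref{ent} with $\zeta=\zeta_R$ and $k=B-R^5$, and we average over $s\in(a,2a)$ and $t\in I$. Since $\av{(f-k)^+}\le R^5+p$, and $\int_a^{t_*}p\,dt\le a^{-2}\Phi_2$, it follows from \eqref{sqrt} and Lemma~\ref{flat} that
\[
\frac{cR^{5/2}}{|I|}\int_I\iO\zeta_R\,\theta\le\frac{CR^{5/2}}a\int_a^{2a}\!\!\iO\zeta_R\,\theta_{k_0}+O(R^6)+R^{-2}\,O(R^5+R^6).
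\]
We divide by $R^{5/2}$ and let $R\searrow0$. By Lebesgue's differentiation theorem,
\begin{equation}\label{compare}
\frac1{|I|}\int_I\theta\,dt\le\frac Ca\int_a^{2a}\theta_{k_0}\,ds\quad\hbox{a.e. in }Z,
\end{equation}
with $C$ independent of $a$.

Now let $E:=Z\cap\{y_0\le s_-(k_1)\}$. We have $(s_-(k_0)-s_-(k_1))\,\theta_{k_0}\le\av{G_{k_1}}$. By \eqref{ent} with starting time $0$, every weak star limit of $\av{G_{k_1}}(s)$ in $L^\infty(\Omega)$, as $s\searrow0$ along regular times, is at most $G_{k_1}(y_0)$. The latter vanishes on $E$. Hence the integral over $E$ of the right-hand side of \eqref{compare} tends to zero with $a$. As $I$ is arbitrary, $\theta=0$ a.e. in $E\times(0,t_*)$. Finally, we let $k_1\nearrow B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\widehat\theta:=\nu((-\infty,r_+])$. As $m_-=s_-(A)$, we have $\widehat p=0$ and $\av{(k-f)^+}\le k-A$ for $k>A$. The mirror versions of \eqref{ent} and \eqref{sqrt} give, for regular times $s<t$, for $A<k<B$ and for nonnegative $\zeta\in C_c^\infty(\Omega)$,
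\[
c\sqrt{k-A}\iO\zeta\,\widehat\theta(t)\le C\sqrt{k-A}\iO\zeta\,\nu_{\cdot,s}\bigl((-\infty,s_+(k))\bigr)+(k-A)\,T\|\Delta\zeta\|_1.
\]
Dividing by $\sqrt{k-A}$ and letting $k\searrow A$, we obtain
\begin{equation}\label{upper}
\widehat\theta(t)\le C\,\widehat\theta(s)\quad\hbox{a.e. in }\Omega.
\end{equation}
The choice $s=0$ shows that $\nu$ is carried by the upper branch wherever $y_0>r_+$.

Where $y_0<r_-$, let $\sigma(x)$ be the supremum of the times $t$ such that $p(x,\cdot)=0$ a.e. in $(0,t)$. By Lemma~\ref{lower}, applied to all rational $t_*$, $\nu$ is carried by the lower branch for $t<\sigma(x)$. If $t>\sigma(x)$, then $p(x,s)>0$ for a set of times $s<t$ of positive measure, and $\widehat\theta(x,s)=0$ at almost all of them by Lemma~\ref{dirac}. By \eqref{upper} and Fubini's theorem, $\nu$ is carried by the upper branch at almost all such points $(x,t)$.

Lemma~\ref{dirac} now shows that $\nu$ is a Dirac mass a.e. in $Q$. This gives \eqref{conv}, $w=f(y)$ and $p=(w-B)^+$. Thus $\sigma$ is the function in the statement, and \eqref{relay} holds.
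\end{proof}

\section{The piecewise linear model: local structure}\label{LOCAL}

From now on, $\Omega=(0,1)$ and $f=f_{lin}$. The square root in \eqref{sqrt} is no longer available, and we use barriers instead. Neighborhoods of $0$ and $1$ refer to the even extension. In a rectangle where $\nu$ is carried by one branch, Lemma~\ref{dirac} gives $y=w\pm1$, so that $w$ is a bounded solution to the heat equation. It is therefore smooth, and it attains continuous initial data continuously.

\begin{lemma}\label{barrier}
Let $s<T$ be regular and $\gamma>0$, and let $\nu_{x,s}$ be carried by $(-\infty,r_--\gamma]$ for a.a. $x\in J:=(x_0-2R,x_0+2R)$.

{\rm(a)} There are $t_1>s$, $\gamma'>0$ and a neighborhood $J'$ of $x_0$ such that $\nu$ is carried by $(-\infty,r_--\gamma']$ a.e. in $J'\times(s,t_1)$.

{\rm(b)} Such $\gamma'$ and $J'$ exist for every $t_1$ such that $p=0$ a.e. in $J\times(s,t_1)$.
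\end{lemma}

\begin{proof}
For (a) and (b), respectively, we take
\[
k:=B-\gamma+\Lambda\bigl((x-x_0)^2+2(t-s)\bigr)\qquad\hbox{and}\qquad k:=B-\gamma e^{-\Lambda(t-s)}\psi(x),
\]
where $\psi(x):=\bigl((1-(x-x_0)^2/R^2)^+\bigr)^3$. In (a), $\Lambda$ is so large that $B-\gamma+\Lambda R^2\ge f(m_+)$. In (b), it is so large that $-\psi''\le\Lambda\psi$, which is possible because $\psi''\ge0$ near $x_0\pm R$.

In both cases $\dt k\ge(k_{xx})^+$ and $\av{G_k}(s)=0$ in $J$. Moreover, $\av{(f-k)^+}=0$ for $R\le|x-x_0|<2R$ and $t\in(s,t_1)$. We apply \eqref{entvar} with $\zeta\in C_c^2(J)$ equal to $1$ for $|x-x_0|\le R$, and we find that $\av{G_k}=0$ there. For $k<B$, the equality $G_k(r)=0$ means $r\le r_--(B-k)$, and the assertions follow.
\end{proof}

Next, we introduce a class that does not require continuity across the interface. We write $\delta v(t):=v(t+h)-v(t)$, and $\iint$ denotes integration over $\Omega\times(t_0,t_1-h)$.

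\begin{definition}\label{defadm}
A pair $(w,\xi)$ is \emph{admissible} on $[t_0,t_1]$ if the following holds. The function $\xi:[t_0,t_1]\to[0,1]$ is continuous and monotone. The function $w\in L^2(t_0,t_1;V)$ is bounded, is continuous on $\{x\ne\xi(t)\}$ and satisfies \eqref{strict}. With $\chi$ and $y$ as in Definition~\ref{defsol}, equation \eqref{weak} holds on $(t_0,t_1)$, and
\begin{equation}\label{trace}
\iint\Bigl((\delta\chi)^+\bigl(B-w(t+h)\bigr)^++(\delta\chi)^-\bigl(w(t+h)-A\bigr)^+\Bigr)=o(h)\quad\hbox{as }h\searrow0.
\end{equation}
\end{definition}

If $w$ is continuous and $\xi$ is Lipschitz continuous, the left-hand side of \eqref{trace}, divided by $h$, tends to
\[
\int_{t_0}^{t_1}\Bigl((\xi')^+\bigl(B-w(\xi(t),t)\bigr)^++(\xi')^-\bigl(w(\xi(t),t)-A\bigr)^+\Bigr)\,dt.
\]
In this case, in view of \eqref{strict}, conditions \eqref{trace} and \eqref{rule} are equivalent. By the uniform continuity of $t\mapsto w(\xi(t),t)$, a hysteretic solution is admissible on each interval of a suitable finite partition of $[0,T]$.

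\begin{proposition}\label{local}
Let $t_0<T$ be regular, and let $\nu_{x,t_0}$ be the Dirac mass at $w^0(x)+\operatorname{sign}(\xi^0-x)$. Assume that $\xi^0\in[0,1]$ and that $w^0\in C^0([0,1])$ satisfies $w^0>A$ in $[0,\xi^0)$ and $w^0<B$ in $(\xi^0,1]$. Then there are $t_1>t_0$ and $\xi$ such that $(w,\xi)$ is admissible on $[t_0,t_1]$, starts from $(w^0,\xi^0)$, and $\nu$ is the Dirac mass at $w-1+2\chi$ a.e. in $\Omega\times(t_0,t_1)$.
\end{proposition}

\begin{proof}
If $\xi^0=1$, the mirror version of \eqref{ent} with level $A$ and $\zeta=1$ gives $\widehat p=0$ after $t_0$. By the mirror version of Lemma~\ref{barrier}(b), we can take $\xi\equiv1$. The case $\xi^0=0$ is similar. So, let $0<\xi^0<1$. At least one of the inequalities $w^0(\xi^0)>A$ and $w^0(\xi^0)<B$ holds. By the mirror symmetry combined with $x\mapsto1-x$, we may assume the first one.

\medskip\noindent{\bf Absence of undercooling near the interface.}
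Choose $\xi^0<x_1<x_2<1$ such that $w^0>A$ in $[0,x_2]$. By Lemma~\ref{barrier}(a) and compactness, $\nu$ is carried by the lower branch in a neighborhood of $[x_1,1]$ during some interval $(t_0,t_1)$. There, $p=0$ and $w$ is continuous up to the time $t_0$. Reducing $t_1$, we have $w>A$ in $[x_1,x_2]\times[t_0,t_1]$. We now use the mirror version of \eqref{ent} with level $A$, and with $\zeta$ equal to $1$ on $[0,x_1]$, equal to $0$ on $[x_2,1]$ and affine in between. Its right-hand side vanishes, whence
\begin{equation}\label{nocold}
\widehat p=0\quad\hbox{a.e. in }(0,x_2)\times(t_0,t_1).
\end{equation}

\medskip\noindent{\bf Construction of the interface.}
Let $\Phi(x,t):=\int_{t_0}^tp(x,s)\,ds$, a continuous nonnegative function that is nondecreasing in $t$. Since $\av{G_B}(t_0)=0$ in $(\xi^0,1)$, inequality \eqref{ent} shows that $\Phi(\cdot,t)$ is convex in this interval. It vanishes on $[x_1,1]$. Hence
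\[
\{x\in(\xi^0,1):\ \Phi(x,t)>0\}=(\xi^0,\xi(t))
\]
for a nondecreasing function $\xi$ with $\xi(t_0)=\xi^0$ and $\xi\le x_1$.

If $x>\xi(t)$, then $p=0$ near $x$ during $(t_0,t)$. By Lemma~\ref{barrier}(b), $\nu$ stays in the lower branch near $x$ during that time, at a positive distance from $r_-$.

If $x<\xi^0$, then \eqref{nocold} and the mirror version of Lemma~\ref{barrier}(b) keep $\nu$ in the upper branch near $x$ during $(t_0,t_1)$, at a positive distance from $r_+$.

If $\xi^0<x<\xi(t)$, then $p(x,s)>0$ for a set of times $s<t$ of positive measure. For almost all of them, $s$ is regular and $p(\cdot,s)\in V$ is continuous, so that $\nu_{\cdot,s}$ is a Dirac mass above $s_+(B)$ near $x$ by Lemma~\ref{dirac}. The same argument keeps $\nu$ in the upper branch near $x$ during $(s,t_1)$.

Thus $\nu$ is the Dirac mass at $y=w-1+2\chi$. A jump of $\xi$ would make $y$ pass instantly from below $r_-$ to above $r_+$ on an interval, against its weak continuity. Hence, after reducing $t_1$ slightly, $\xi$ is continuous on $[t_0,t_1]$. The point $x=\xi^0$ needs no separate treatment: at times when $\xi(t)>\xi^0$ we have $y=w+1$ a.e. near it, so that $w$ solves the heat equation there, and $w>A$ by the strong maximum principle. It follows that $w$ is continuous off the interface and satisfies \eqref{strict}.

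\medskip\noindent{\bf Proof of \eqref{trace}.}
We have $\delta y\ge r_+-r_-$ on $(\xi(t),\xi(t+h))$. Integrating \eqref{weak} over $(t,t+h)$ and testing by the tent function on that interval, we get
\[
(\delta\xi)^{3/2}\le C\int_t^{t+h}\|w_x\|_2,\qquad\hbox{whence}\qquad\int_{t_0}^{t_1-h}(\delta\xi)^3\,dt\le Ch^2.
\]
Since $\int\delta\xi\,dt\le h$, the Schwarz inequality gives $\int(\delta\xi)^2dt\le Ch^{3/2}$.

Next, we test by $\delta w(t)$. As $\delta w\to0$ in $L^2(V)$, this yields $\iint\delta y\,\delta w=o(h)$. Put $X:=\iint|\delta w|^2$. From $\delta y=\delta w+2\delta\chi$ and $\|v\|_\infty^2\le C\|v\|_2\|v\|_V$, we obtain
\[
X\le o(h)+2\int\delta\xi\,\|\delta w\|_\infty\,dt\le o(h)+Ch^{3/4}X^{1/4}\|\delta w\|_{L^2(V)}^{1/2}.
\]
Therefore, $X=o(h)$.

Finally, let $A<k<B$. Then $G_k(y)=(w-k)^++\omega_k\chi$ with a constant $\omega_k>0$. We use \eqref{ent} between $t$ and $t+h$ with $\zeta=(k-w(t+h))^+$. Since $\zeta\,(w(t+h)-k)^+=0$ and $\zeta\,(w(t)-k)^+\le|\delta w|^2$, we find
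\[
\omega_k\iint\delta\chi\,\bigl(k-w(t+h)\bigr)^+\le X-\iint\partial_x\bigl(k-w(t+h)\bigr)^+\int_t^{t+h}\partial_x(w-k)^+\,ds.
\]
The last term is $o(h)$, because $\partial_x(k-w)^+\,\partial_x(w-k)^+=0$ a.e. As $\delta\chi\ge0$ and $\iint\delta\chi\le h$, letting $k\nearrow B$ proves \eqref{trace}.
\end{proof}

\section{Stability and convergence}\label{GLOBAL}

In the next lemma we allow a right-hand side ${}_{V^*}\langle g,v\rangle_V$ in \eqref{weak}, with $g\in V^*$ independent of time. We put $|g|:=\sup\{{}_{V^*}\langle g,v\rangle_V:\ v\in V,\ |v|\le1\}$.

\begin{lemma}\label{stab}
Let $(w_i,\xi_i)$, $i=1,2$, be admissible on $[t_0,t_1]$ with right-hand sides $g_i$. Then $\mathcal E:=\|w_1-w_2\|_1+2|\xi_1-\xi_2|$ is continuous and satisfies $\mathcal E'\le|g_1-g_2|$ in the sense of distributions.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. Let $z:=w_1-w_2$, $a:=\chi_1-\chi_2$ and $\eta(z):=(z^2+\eps^2)^{1/2}$. By convexity,
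\begin{equation}\label{discrete}
\delta\eta(z)+2\,\delta|a|\le\eta'(z(t+h))\,\delta(y_1-y_2)+2e,\qquad e:=\delta|a|-\eta'(z(t+h))\,\delta a.
\end{equation}
We claim that
\begin{equation}\label{claim}
\lim_{\eps\searrow0}\,\limsup_{h\searrow0}\frac1h\iint e^+=0.
\end{equation}
Indeed, $e=0$ where $\delta a=0$, and $e\le|a(t+h)|-\eta'(z(t+h))\,a(t+h)$ everywhere. Hence $e>0$ only where, during $(t,t+h)$, one of the two pairs changes phase and the other one ends in the opposite phase. This leaves four cases, which correspond to each other by exchanging the indices and by the mirror symmetry.

Consider the case $\delta\chi_1=1$, $\chi_2(t+h)=0$, so that $\xi_1$ is nondecreasing. Since $\eta'$ is increasing and Lipschitz continuous,
\[
e\le1-\eta'\bigl(B-w_2(t+h)\bigr)+C_\eps\bigl(B-w_1(t+h)\bigr)^+.
\]
By \eqref{trace}, the last term contributes $o(h)$. For a.a. $x\in(\xi_1(t_0),\xi_1(t_1))$ there is a unique $\sigma(x)$ with $\xi_1(\sigma(x))=x$, and $\delta\chi_1(x,t)=1$ implies $t+h\in(\sigma(x),\sigma(x)+h]$.

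For almost every such $x$, either $x>\xi_2(\sigma(x))$, or $\chi_2(x,\cdot)=1$ immediately after $\sigma(x)$. This is clear if $x\neq\xi_2(\sigma(x))$. If $\xi_2$ is nonincreasing, the equality $x=\xi_2(\sigma(x))$ holds for at most one $x$. If $\xi_2$ is nondecreasing, it implies $\xi_2>x$ after $\sigma(x)$, unless $x$ is one of the countably many values that $\xi_2$ takes on an interval.

Points of the second kind do not contribute for small $h$. At points of the first kind, $w_2$ is continuous at $(x,\sigma(x))$ and less than $B$ there. By dominated convergence, the contribution of this case to the upper limit in \eqref{claim} is at most
\[
\int_{\{x>\xi_2(\sigma(x))\}}\Bigl(1-\eta'\bigl(B-w_2(x,\sigma(x))\bigr)\Bigr)\,dx,
\]
which tends to zero with $\eps$. This proves \eqref{claim}.

We multiply \eqref{discrete} by $\vartheta(t)/h$, with $0\le\vartheta\in C_c^\infty(t_0,t_1)$, and integrate. By the equations, the first term on the right tends, as $h\searrow0$, to
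\[
\int_{t_0}^{t_1}\vartheta\Bigl(-\iO\eta''(z)\,z_x^2+{}_{V^*}\langle g_1-g_2,\eta'(z)\rangle_V\Bigr)\,dt\le|g_1-g_2|\int_{t_0}^{t_1}\vartheta.
\]
Letting $\eps\searrow0$ and using \eqref{claim}, we conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Two hysteretic solutions are admissible on the intervals of a common finite partition. Hence they coincide by Lemma~\ref{stab}.

We now derive an a priori estimate. Let $(w,\xi)$ be continuous in time with values in $L^1(\Omega)\times\R$, start from $(w_0,\xi_0)$, and be admissible on each interval of a finite partition of $[0,t_1]$. The constant pair $(w_0,\xi_0)$ is admissible with the right-hand side $g:v\mapsto\iO w_0'v'$, and $M:=|g|$ is finite by \eqref{d1}. We apply Lemma~\ref{stab} first to $(w,\xi)$ and this pair on $[0,h]$, and then to $(w,\xi)$ and its translate by $h$. This gives
\begin{equation}\label{lip}
\|w(t+h)-w(t)\|_1+2|\xi(t+h)-\xi(t)|\le Mh\quad\hbox{for }0\le t\le t_1-h.
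\end{equation}
Then \eqref{weak} yields $|\iO w_xv'|\le M\|v\|_\infty$ for every $v\in V$, so that $|w_x|\le M$ a.e. Together with \eqref{lip}, this provides a modulus of continuity for $w$ on $[0,1]\times[0,t_1]$ that depends only on $M$. In particular, $(w,\xi)$ is a hysteretic solution on $[0,t_1]$.

Take now any sequence $\tau\searrow0$ and a limit point $\nu$ as in Section~\ref{LIMIT}. Let $t_*$ be the supremum of the times $t$ such that, on $(0,t)$, $\nu$ is the Dirac mass at $w-1+2\chi$ for a hysteretic solution $(w,\xi)$. Proposition~\ref{local} and the above estimate give $t_*>0$.

As the estimate is uniform, $w$ and $\xi$ extend continuously to the time $t_*$. The inequalities \eqref{strict} persist at $t_*$, by the strong maximum principle for the heat equation in each phase. Thus $(w,\xi)$ is a hysteretic solution on $[0,t_*]$. Moreover, $y\in C^0([0,t_*];L^1(\Omega))$, so that $t_*$ is a regular time and $\nu_{x,t_*}$ is the Dirac mass at $y(x,t_*)$.

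If $t_*<T$, Proposition~\ref{local} adds an admissible piece beyond $t_*$. By the a priori estimate, the extended pair is again a hysteretic solution, which is a contradiction. Hence $t_*=T$.

This proves existence, and it shows that every limit point is the Dirac mass associated with the unique hysteretic solution. Therefore, \eqref{conv} holds for the whole family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani and M. Novaga, Convergence of the one-dimensional Cahn--Hilliard equation, {\it SIAM J. Math. Anal.} {\bf 44} (2012) 3458--3480.

\bibitem{CGS} P. Colli, G. Gilardi and J. Sprekels, A boundary control problem for the viscous Cahn--Hilliard equation with dynamic boundary conditions, {\it Appl. Math. Optim.} {\bf 73} (2016) 195--225; arXiv:1407.3916.

\bibitem{Du} G. Duvaut, R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e), {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 276} (1973) 1461--1463.

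\bibitem{EP} L. C. Evans and M. Portilheiro, Irreversibility and hysteresis for a forward-backward diffusion equation, {\it Math. Models Methods Appl. Sci.} {\bf 14} (2004) 1599--1620.

\bibitem{GHJ} C. Geldhauser, M. Herrmann and D. Jan\ss en, Traveling phase interfaces in viscous forward-backward diffusion equations, {\it J. Dynam. Differential Equations} (2024).

\bibitem{HH1} M. Helmers and M. Herrmann, Interface dynamics in discrete forward-backward diffusion equations, {\it Multiscale Model. Simul.} {\bf 11} (2013) 1261--1297.

\bibitem{HH2} M. Helmers and M. Herrmann, Hysteresis and phase transitions in a lattice regularization of an ill-posed forward-backward diffusion equation, {\it Arch. Ration. Mech. Anal.} {\bf 230} (2018) 231--275.

\bibitem{HJ} M. Herrmann and D. Jan\ss en, Hysteretic dynamics of phase interfaces in bilinear forward-backward diffusion equations, preprint (2024).

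\bibitem{Hi} M. Hilpert, On uniqueness for evolution problems with hysteresis, in ``Mathematical models for phase change problems'', Birkh\"auser, Basel, 1989, 377--388.

\bibitem{Ho} K. H\"ollig, Existence of infinitely many solutions for a forward backward heat equation, {\it Trans. Amer. Math. Soc.} {\bf 278} (1983) 299--316.

\bibitem{LM} P. Lafitte and C. Mascia, Numerical exploration of a forward-backward diffusion equation, {\it Math. Models Methods Appl. Sci.} {\bf 22} (2012) 1250004.

\bibitem{MTT} C. Mascia, A. Terracina and A. Tesei, Two-phase entropy solutions of a forward-backward parabolic equation, {\it Arch. Ration. Mech. Anal.} {\bf 194} (2009) 887--925.

\bibitem{NP} A. Novick-Cohen and R. L. Pego, Stable patterns in a viscous diffusion equation, {\it Trans. Amer. Math. Soc.} {\bf 324} (1991) 331--351.

\bibitem{PS} B. Perthame and J. Skrzeczkowski, Fast reaction limit with nonmonotone reaction function, {\it Comm. Pure Appl. Math.} {\bf 76} (2023) 1495--1527.

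\bibitem{Pl} P. I. Plotnikov, Passing to the limit with respect to viscosity in an equation with variable parabolicity direction, {\it Differential Equations} {\bf 30} (1994) 614--622.

\bibitem{Te} A. Terracina, Non-uniqueness results for entropy two-phase solutions of forward-backward parabolic problems with unstable phase, {\it J. Math. Anal. Appl.} {\bf 413} (2014) 963--975.

\bibitem{Vi} A. Visintin, Quasilinear parabolic P.D.E.s with discontinuous hysteresis, {\it Ann. Mat. Pura Appl.} {\bf 185} (2006) 487--519.

\end{thebibliography}

\end{document}
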